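\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Fil}{\mathcal{F}}
\newcommand{\Ul}{\mathcal{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the\\ Uniform Boundedness Principle for filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
De Bondt and Vernaeve showed that the uniform boundedness principle along a free filter $\Fil$ on $\Nat$ holds for one infinite-dimensional Banach space if and only if it holds for all Fr\'echet spaces, and that this happens exactly when $\Fil$ is a rapid$^+$ P$^+$-filter. We give a short, self-contained proof of this theorem and of its stationary counterpart. Sufficiency follows from a single gliding hump on a compact set. Necessity, originally obtained from the theorems of Dvoretzky and of Josefson and Nissenzweig, is derived from Ramsey's theorem, Bessel's inequality and one ultrafilter limit.
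\end{abstract}

\section{Introduction}

Many theorems about sequences can be restated with a filter $\Fil$ on $\Nat$ in place of the cofinite sets, and one may then ask which filters keep them true. For the Banach--Steinhaus theorem the answer depends on the filter. The theorem fails for statistical convergence, by work of Connor, Ganichev and Kadets~\cite{CGK}, while its Baire category proof carries over to the filters studied by Avil\'es, Kadets, P\'erez and Solecki~\cite{AKPS}.
\smallskip

\noindent
The complete answer is due to De Bondt and Vernaeve \cite[Theorems 5.1 and 5.2]{DV}: the principle holds for some infinite-dimensional Banach space, equivalently for all Fr\'echet spaces, precisely when $\Fil$ is a rapid$^+$ P$^+$-filter. A weaker, stationary principle corresponds in the same way to the rapid$^+$ weak P$^+$-filters. Kadets and Seliutin~\cite{KS} have applied these filters to completeness of weak$^*$ topologies.
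\smallskip

\noindent
The proof in \cite{DV} is the only one we know of. Its sufficiency half adapts Sokal's gliding hump~\cite{Sokal}. In a Fr\'echet space a continuous seminorm can be unbounded on a given $0$-neighbourhood, and three further lemmas, containing a second hump construction, are needed to deal with this. Its necessity half rests on two deep results, the Josefson--Nissenzweig theorem for the P$^+$-properties and Dvoretzky's theorem for rapidity.

\subsection{Terminology and notation}

Scalars are real or complex, and $\Nat=\{0,1,2,\ldots\}$. Throughout, $\Fil$ is a proper filter on $\Nat$ containing the cofinite sets. A subset of $\Nat$ is \textbf{stationary} if its complement is not in $\Fil$, that is, if it meets every member of $\Fil$. A stationary set is infinite and remains stationary when finitely many points are removed.

Let $(T_i)_i$ be a sequence of continuous linear maps between locally convex spaces $X$ and $Y$. For a continuous seminorm $q$ on $Y$ and a $0$-neighbourhood $U$ in $X$, put
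\[
E(q,U)=\{i\in\Nat : q(T_ix)\le 1\text{ for all }x\in U\}.
\]
We call $(T_i)_i$
\begin{itemize}
\item \textbf{pointwise $\Fil$-bounded} if for every $q$ and every $x\in X$ there is $C>0$ with $\{i: q(T_ix)\le C\}\in\Fil$;
\item \textbf{$\Fil$-equicontinuous} if for every $q$ there is $U$ with $E(q,U)\in\Fil$;
\item \textbf{$\Fil$-stationary-equicontinuous} if for every $q$ and every stationary set $I$ there is $U$ such that $I\cap E(q,U)$ is stationary.
\end{itemize}
These are the notions of \cite{DV}, since the sets $\{q\le 1\}$ form a base of $0$-neighbourhoods in $Y$. The \textbf{uniform $\Fil$-boundedness principle} holds for $X$ if, for every locally convex $Y$, the first property implies the second. The \textbf{stationary uniform $\Fil$-boundedness principle} holds for $X$ if, for every such $Y$, the first implies the third. We abbreviate these statements to $UBP_\Fil(X)$ and $UBP^{\rm stat}_\Fil(X)$. Clearly $UBP_\Fil(X)$ implies $UBP^{\rm stat}_\Fil(X)$.

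\subsection{Aims}

We reprove both characterisations in full (Theorems~\ref{main} and~\ref{mainstat}) by answering three questions.
\begin{enumerate}
\item Can Fr\'echet spaces be handled as quickly as Banach spaces? Yes: it suffices to maximise the seminorms over a compact set instead of a neighbourhood (Lemma~\ref{hump}).
\item Can Dvoretzky's theorem be avoided? Yes: all that is needed is a bound on the number of functionals that are large at one point, and this has a short direct proof (Lemma~\ref{finite}).
\item Can the Josefson--Nissenzweig theorem be avoided? Yes: an approximate version is enough, and it follows from the same bound by taking a limit (Lemma~\ref{infinite}).
\end{enumerate}
No result of \cite{DV} is used.

\section{Combinatorics of filters}

We write $B\subseteq^*A$ if $B\setminus A$ is finite, and call $B$ a \emph{pseudo-intersection} of $(A_k)_k$ if $B\subseteq^*A_k$ for all $k$. The names below are those used in \cite{DV}.

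\begin{definition}
The filter $\Fil$ is
\begin{itemize}
\item a \textbf{P$^+$-filter} if each decreasing sequence of stationary sets has a stationary pseudo-intersection;
\item a \textbf{weak P$^+$-filter} if each decreasing sequence of members of $\Fil$ has a stationary pseudo-intersection inside any prescribed stationary set;
\item \textbf{rapid$^+$} if, for each strictly increasing $f:\Nat\to\Nat$, each stationary set has a stationary subset $\{b_0<b_1<\cdots\}$ with $b_k\ge f(k)$ for all $k$.
\end{itemize}
\end{definition}

\begin{lemma}\label{select}
If $\Fil$ is rapid$^+$ and $(A_k)_k$ has a stationary pseudo-intersection, then there is a stationary set $\{b_0<b_1<\cdots\}$ with $b_k\in A_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $B$ be a stationary pseudo-intersection. Choose $f$ strictly increasing with $B\cap[f(k),\infty)\subseteq A_k$ for all $k$, and apply rapidity to $f$ and $B$.
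\end{proof}

\section{Sufficient conditions for uniform boundedness}

\begin{theorem}\label{suff}
Let $X$ be a Fr\'echet space and let $\Fil$ be rapid$^+$.
\begin{enumerate}
\item[(a)] If $\Fil$ is a P$^+$-filter, then $UBP_\Fil(X)$ holds.
\item[(b)] If $\Fil$ is a weak P$^+$-filter, then $UBP^{\rm stat}_\Fil(X)$ holds.
\end{enumerate}
\end{theorem}

\noindent
The analysis is contained in one lemma. Its proof is Sokal's argument~\cite{Sokal}, with the unit ball replaced by a compact set.

\begin{lemma}\label{hump}
Let $x_k\to0$ in a Fr\'echet space $X$, and let $q_k$ be continuous seminorms with $q_k(x_k)\ge4^k$. Then $q_k(x)\to\infty$ for some $x\in X$.
\end{lemma}

\begin{proof}
The set $K=\{0\}\cup\{x_k:k\in\Nat\}$ is compact, so $q_k$ attains its maximum $\mu_k\ge4^k$ on $K$ at some $y_k\in K$. Every seminorm $p$ satisfies $p(s+y)+p(s-y)\ge2p(y)$. Starting from $s_{-1}=0$, we can therefore choose signs recursively so that
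\[
s_k=s_{k-1}\pm3^{-k}y_k\qquad\text{satisfies}\qquad q_k(s_k)\ge3^{-k}\mu_k.
\]
Since $K$ is bounded, $(s_k)_k$ is a Cauchy sequence. Its limit $x$ satisfies
\[
q_k(x)\ge q_k(s_k)-\sum_{j>k}3^{-j}q_k(y_j)
\ge3^{-k}\mu_k-\tfrac12\,3^{-k}\mu_k\ge\tfrac12\bigl(\tfrac43\bigr)^k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
Let $T_i:X\to Y$ form a pointwise $\Fil$-bounded sequence, and let $q$ be a continuous seminorm on $Y$. Fix a decreasing base $(U_k)_k$ of $0$-neighbourhoods in $X$. The sets
\[
A_k=\{i: q(T_ix)>4^k\text{ for some }x\in U_k\}=\Nat\setminus E(q,4^{-k}U_k)
\]
form a decreasing sequence.

\begin{claim}
The sequence $(A_k)_k$ has no stationary pseudo-intersection.
\end{claim}

\noindent
Otherwise Lemma~\ref{select} gives a stationary set $\{b_0<b_1<\cdots\}$ and points $x_k\in U_k$ with $q(T_{b_k}x_k)>4^k$. As $x_k\to0$, Lemma~\ref{hump} gives $x$ with $q(T_{b_k}x)\to\infty$. Then $\{i:q(T_ix)>C\}$ is stationary for every $C$, contrary to pointwise $\Fil$-boundedness. This proves the claim.
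\smallskip

(a) By the claim, some $A_k$ is not stationary. Thus $E(q,4^{-k}U_k)\in\Fil$.

(b) Let $I$ be stationary. If all the sets $A_k\cup(\Nat\setminus I)$ belonged to $\Fil$, they would have a stationary pseudo-intersection inside $I$. It would also be a pseudo-intersection of $(A_k)_k$, contrary to the claim. Hence $I\setminus A_k=I\cap E(q,4^{-k}U_k)$ is stationary for some $k$.
\end{proof}

\section{Necessary conditions for uniform boundedness}

In this section $X$ is an infinite-dimensional normed space with dual $X'$.

\begin{theorem}\label{nec}\leavevmode
\begin{enumerate}
\item[(a)] If $UBP_\Fil(X)$ holds, then $\Fil$ is a P$^+$-filter.
\item[(b)] If $UBP^{\rm stat}_\Fil(X)$ holds, then $\Fil$ is a weak P$^+$-filter.
\item[(c)] If $UBP^{\rm stat}_\Fil(X)$ holds, then $\Fil$ is rapid$^+$.
\end{enumerate}
\end{theorem}

\subsection{The dual contains sparse families}

\begin{definition}
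A family $(\varphi_i)_{i\in L}$ of norm-one elements of $X'$ is \textbf{$\eps$-sparse} if the set
\[
\{i\in L:|\varphi_i(x)|>\eps\}
\]
is finite whenever $\|x\|\le1$. It is \textbf{$(\eps,c)$-sparse} if all these sets have at most $c$ elements.
\end{definition}

\noindent
We use Ramsey's theorem~\cite{Ramsey}: if the $m$-element subsets of $\Nat$ are coloured with finitely many colours, then some infinite set has all its $m$-element subsets of one colour. The two cases in the next proof are modelled on Beck's notion of B-convexity~\cite{Beck}. The device of applying Ramsey's theorem and then taking differences to gain control of all signs is due to Brunel and Sucheston~\cite{BS1,BS2}.

\begin{lemma}\label{finite}
For every $\eps>0$ there is an integer $c\ge1$ such that $X'$ contains $(\eps,c)$-sparse families of every finite size.
\end{lemma}

\begin{proof}
Since $X'$ is infinite-dimensional, Riesz's lemma gives unit vectors $u_0,u_1,\ldots$ in $X'$ at mutual distances at least $\frac12$. Put $\delta=\eps/8$. Say that a tuple $n_1<\cdots<n_m$ \emph{cancels} if, for some $\sigma\in\{-1,1\}^m$,
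\begin{equation}\label{cancel}
\Bigl\|\sum_{t=1}^m\sigma_tu_{n_t}\Bigr\|\le\delta m.
\end{equation}

\emph{Case 1: for every $m\ge1$, some $m$-tuple does not cancel.}
Given $N\ge1$, take such a tuple with $m=2^N$. Choose pairwise orthogonal vectors $\sigma^1,\ldots,\sigma^N\in\{-1,1\}^m$, for instance the coordinate functions after identifying $\{1,\ldots,m\}$ with $\{-1,1\}^N$. The functionals
\[
v_j=\frac1m\sum_{t=1}^m\sigma^j_tu_{n_t}\qquad(1\le j\le N)
\]
have norm greater than $\delta$. For $\|x\|\le1$, Bessel's inequality gives
\[
\sum_{j=1}^N|v_j(x)|^2\le\frac1m\sum_{t=1}^m|u_{n_t}(x)|^2\le1,
\]
so $|v_j(x)|>\eps\delta$ for at most $(\eps\delta)^{-2}$ indices $j$. Hence the $N$ functionals $v_j/\|v_j\|$ form an $(\eps,c)$-sparse family with $c=\lceil(\eps\delta)^{-2}\rceil$, which is independent of $N$.
\smallskip

\emph{Case 2: for some $m\ge1$, every $m$-tuple cancels.}
Colour each $m$-tuple by a $\sigma$ satisfying \eqref{cancel}. By Ramsey's theorem, after passing to a subsequence of $(u_n)_n$, a single $\sigma$ satisfies \eqref{cancel} for all $m$-tuples. Put $d_n=u_{2n+1}-u_{2n}$, so that $\|d_n\|\ge\frac12$.

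Let $n_1<\cdots<n_m$ and $\tau\in\{-1,1\}^m$ be arbitrary. Label the two numbers $2n_t$ and $2n_t+1$ as $a_t$ and $b_t$, in the order that makes $\tau_td_{n_t}=\sigma_t(u_{a_t}-u_{b_t})$. Both $(a_t)_t$ and $(b_t)_t$ are strictly increasing, so
\[
\Bigl\|\sum_t\tau_td_{n_t}\Bigr\|\le\Bigl\|\sum_t\sigma_tu_{a_t}\Bigr\|+\Bigl\|\sum_t\sigma_tu_{b_t}\Bigr\|\le2\delta m.
\]
Let $\|x\|\le1$. Taking for $\tau$ the signs of the real parts of the $d_{n_t}(x)$, and then those of the imaginary parts, we obtain $\sum_t|d_{n_t}(x)|\le4\delta m$. With $\varphi_n=d_n/\|d_n\|$ this gives $\sum_t|\varphi_{n_t}(x)|\le8\delta m=\eps m$. Thus no $m$ of the numbers $|\varphi_n(x)|$ can all exceed $\eps$. The sequence $(\varphi_n)_n$ is therefore $(\eps,m)$-sparse, and so are its finite subfamilies.
\end{proof}

\noindent
We next pass from finite families to infinite ones. Generalised limits of averages with Rademacher signs also occur in Behrends' proof of the Josefson--Nissenzweig theorem~\cite{Behrends}. Our task is easier because the sequence may depend on~$\eps$.

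\begin{lemma}\label{infinite}
For every $\eps>0$, $X'$ contains an infinite $\eps$-sparse sequence.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{finite} there are $c$ and, for each $N$, an $(\eps^2,c)$-sparse family $(\varphi^N_j)_{j<N}$. For fixed $j$, no infinite subfamily of $(\varphi^N_j)_{N>j}$ is $\eps$-sparse. So we can recursively choose infinite sets $M_0\supseteq M_1\supseteq\cdots$ with $\min M_j>j$, and points $x_j$ with $\|x_j\|\le1$, such that
\[
|\varphi^N_j(x_j)|>\eps\qquad\text{for all }N\in M_j.
\]
Take an ultrafilter $\Ul$ containing every $M_j$, and define $\chi_j\in X'$ by
\[
\chi_j(x)=\lim_{N\to\Ul}\varphi^N_j(x).
\]
Then $\|\chi_j\|\ge|\chi_j(x_j)|\ge\eps$. If $\|x\|\le1$ and $|\chi_j(x)|>\eps^2$ for $c+1$ indices $j$, then for some $N$ we have $|\varphi^N_j(x)|>\eps^2$ for all of those indices, which is impossible. Hence $(\chi_j/\|\chi_j\|)_j$ is an infinite $(\eps,c)$-sparse sequence, a contradiction.
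\end{proof}

\subsection{Uniform boundedness forces the combinatorial properties}

For $k\in\Nat$, let $c_k$ be the integer given by Lemma~\ref{finite} for $\eps=1/(k+1)$. As in \cite[Section~4]{DV}, we multiply functionals by weights that grow from block to block. Here one construction serves for all three parts of Theorem~\ref{nec}.

\begin{lemma}\label{blocks}
Let $L_0,L_1,\ldots$ be pairwise disjoint subsets of $\Nat$, with union $L$. Assume one of the following.
\begin{enumerate}
\item[(i)] $UBP_\Fil(X)$ holds, and $\bigcup_{j\ge k}L_j$ is stationary for every $k$.
\item[(ii)] $UBP^{\rm stat}_\Fil(X)$ holds, $L$ is stationary, and no $\bigcup_{j\le k}L_j$ is stationary.
\end{enumerate}
Then there is a stationary set $B\subseteq L$ such that every $B\cap L_k$ is finite, and $|B\cap L_k|\le c_k$ whenever $L_k$ is finite.
\end{lemma}

\begin{proof}
By Lemmas~\ref{finite} and~\ref{infinite}, choose families $(\varphi_i)_{i\in L_k}$ that are $(\frac1{k+1},c_k)$-sparse when $L_k$ is finite and $\frac1{k+1}$-sparse when $L_k$ is infinite. Put $\psi_i=(k+1)\varphi_i$ for $i\in L_k$, and $\psi_i=0$ for $i\notin L$.

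Since $\|\psi_i\|=k+1$ on $L_k$, these norms are unbounded on every member of $\Fil$ in case (i), and on every stationary subset of $L$ in case (ii). The principle assumed therefore shows that $(\psi_i)_i$ is not pointwise $\Fil$-bounded. So there is $x$ such that $\{i:|\psi_i(x)|>C\}$ is stationary for every $C>0$, and by scaling we may take $\|x\|\le1$. The set $B=\{i:|\psi_i(x)|>1\}$ is as required, because
\[
B\cap L_k=\{i\in L_k:|\varphi_i(x)|>\tfrac1{k+1}\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
(a) Let $(A_k)_k$ be a decreasing sequence of stationary sets. Replacing $A_k$ by $A_k\setminus[0,k)$, we may assume that $\bigcap_kA_k=\emptyset$. The sets $L_k=A_k\setminus A_{k+1}$ then satisfy $\bigcup_{j\ge k}L_j=A_k$, so Lemma~\ref{blocks}(i) applies. The resulting stationary set $B$ is a pseudo-intersection, since $B\setminus A_k=\bigcup_{j<k}(B\cap L_j)$ is finite.
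\smallskip

(b) Let $(A_k)_k$ be a decreasing sequence in $\Fil$, again with $\bigcap_kA_k=\emptyset$, and let $I$ be stationary. Put $L_k=I\cap(A_k\setminus A_{k+1})$. Then $L=I\cap A_0$ is stationary, while $\bigcup_{j\le k}L_j$ misses $A_{k+1}\in\Fil$. Lemma~\ref{blocks}(ii) gives a stationary set $B\subseteq I$, which is a pseudo-intersection as in (a).
\smallskip

(c) Let $I$ be stationary and $f$ strictly increasing. Put
\[
r_k=c_0+\cdots+c_k,\qquad L_k=I\cap[f(r_k),f(r_{k+1})).
\]
Each $L_k$ is finite, and $L$ contains all but finitely many points of $I$. Lemma~\ref{blocks}(ii) gives a stationary set $B=\{b_0<b_1<\cdots\}\subseteq L$ with $|B\cap L_k|\le c_k$ for all $k$. If $b_j\in L_k$, then $b_0,\ldots,b_j$ all lie in $L_0\cup\cdots\cup L_k$. Hence $j<r_k$, and $b_j\ge f(r_k)>f(j)$.
\end{proof}

\section{Conclusions and additional remarks}

We have now recovered the two characterisations of De Bondt and Vernaeve.

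\begin{theorem}[{\cite[Theorem 5.1]{DV}}]\label{main}
For a free filter $\Fil$ on $\Nat$, these conditions are equivalent:
\begin{enumerate}
\item $UBP_\Fil(X)$ holds for some infinite-dimensional Banach space $X$;
\item $UBP_\Fil(X)$ holds for all Fr\'echet spaces $X$;
\item $\Fil$ is a rapid$^+$ P$^+$-filter.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.2]{DV}}]\label{mainstat}
For a free filter $\Fil$ on $\Nat$, these conditions are equivalent:
\begin{enumerate}
\item $UBP^{\rm stat}_\Fil(X)$ holds for some infinite-dimensional Banach space $X$;
\item $UBP^{\rm stat}_\Fil(X)$ holds for all Fr\'echet spaces $X$;
\item $\Fil$ is a rapid$^+$ weak P$^+$-filter.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
The implication $2\Rightarrow1$ is trivial, and $3\Rightarrow2$ is Theorem~\ref{suff}. The implication $1\Rightarrow3$ is Theorem~\ref{nec}, together with the fact that $UBP_\Fil(X)$ implies $UBP^{\rm stat}_\Fil(X)$.
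\end{proof}

\begin{remark}
Section~4 uses only scalar-valued maps and does not need $X$ to be complete. So, as with the original proof, condition 1 of either theorem may be weakened to the principle for sequences of functionals on one infinite-dimensional normed space.
\end{remark}

\begin{remark}
We have not reproved the two theorems that were removed from the argument. Dvoretzky's theorem controls all linear combinations of a finite family almost isometrically, whereas Lemma~\ref{finite} only counts large values. The Josefson--Nissenzweig theorem provides one sequence that is $\eps$-sparse for all $\eps$ at once, whereas Lemma~\ref{infinite} provides one sequence for each $\eps$. The weaker statements suffice because each block $L_k$ in Lemma~\ref{blocks} has its own family and its own value of $\eps$.
\end{remark}

\end{document}
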